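# Double series for 6j-symbols of symmetric representations of SO(n) from a four-term recurrence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three double sum expressions of Ališauskas (2002) for the 6j-symbols of SO(n) with all representations symmetric are derived directly from the defining integral. Inserting a coordinate function into a trace gives a four-term recurrence relation, which also determines the stretched symbols. A single pair of partial fraction expansions shows that all three double sums satisfy this relation. Their initial values follow from the Pfaff–Saalschütz formula, the only summation theorem used. The 144 Regge type symmetries are deduced. The proof covers all $n\ge3$, including the case $n=3$ left open in the original paper.

## 1. Introduction

Recoupling coefficients of the orthogonal groups occur in atomic and nuclear theory and in the high-temperature expansions of SO(n)-invariant lattice models. When all six representations are symmetric (class-one), the 6j-symbol is, up to normalization, an integral of six Gegenbauer polynomials attached to the edges of a tetrahedron [1]. Fourfold and triple sums for it were found by Ališauskas [2]. Another fourfold sum was given by Hormeß and Junker [3], who asked whether the Regge symmetry [4] persists for $n>3$. Ališauskas [5] then obtained three double sums of Kampé de Fériet type, formulas (3.6a)–(3.6c) of that paper, and deduced the Regge symmetry from them. These formulas were established for $n\ge4$ and described as probably valid for $n=3$.

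The derivation in [5], the only one known to me, starts from the expansion [2] in products of three 6j coefficients of SU(2), continued to quarter-integer arguments when $n$ is odd. One factor is re-expanded by Dougall's ${}_5F_4$ formula, and the Biedenharn–Elliott identity leads to a triple sum. Three different choices of asymmetric expressions for the remaining SU(2) coefficients are then made, each followed by another application of Dougall's formula. In the third case Karlsson's formula is needed to remove superfluous terms.

In this paper the same three formulas are proved by induction. The proof uses no SU(2) coefficients, no subgroup bases and none of the earlier multiple sums. Its inputs are the basic properties of spherical harmonics and the Pfaff–Saalschütz formula.

The general methods are known. Recurrence relations obtained by inserting a small representation are classical for SU(2) [6], and were developed for the conformal group by means of weight-shifting operators in [7]. Section 3 is an elementary instance of that idea. A different relation, with many more terms, was derived from the $n=4$ integral by Bonzom and Livine [8]. The verification in section 5 is an instance of creative telescoping [9]. That the three sums are connected by the reflections $l\to-l-n+2$ was observed in section 5 of [5], and this observation lets us treat them together.

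Section 2 fixes the notation. The recurrence relation is derived in section 3 and solved for the stretched symbols in section 4. In section 5 the double sums are stated and proved, and the Regge symmetry is deduced. The three Saalschützian sums that start the induction are evaluated in the appendix.

## 2. Preliminaries

Let $n\ge3$ and put
$$
\tau=\tfrac n2-1,\qquad l^*=-l-2\tau,\qquad \lambda(l)=l(l+2\tau)=\lambda(l^*),
$$
$$
\phi_k(m)=\tfrac14[\lambda(m)-\lambda(k)]=\tfrac14(m-k)(m+k+2\tau).\tag{2.1}
$$
Thus $\phi_k(m)$ is unchanged by $m\to m^*$ and by $k\to k^*$. We also write
$$
g(r)=\frac{\Gamma(r+\tau)}{r!},\qquad h(\alpha)=\frac{\Gamma(\alpha+2\tau)}{\Gamma(\alpha+\tau+1)},
$$
and $(x)_k=x(x+1)\cdots(x+k-1)$. As usual, $1/k!=0$ for negative integers $k$.

The sphere $S^{n-1}$ carries its invariant probability measure. The space $H_l$ of spherical harmonics of degree $l$ is the eigenspace of the spherical Laplacian with eigenvalue $-\lambda(l)$. The orthogonal projector $P_l$ onto $H_l$ has kernel $\tau^{-1}(l+\tau)C_l(\xi\cdot\xi')$, where $C_l=C_l^\tau$ is the Gegenbauer polynomial and $C_l(1)=(2\tau)_l/l!$ (see chapter 9 of [10]).

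For non-negative integers $a,\dots,f$ define
$$
T=\int_{(S^{n-1})^4} C_a(\xi_3\!\cdot\!\xi_4)\,C_b(\xi_2\!\cdot\!\xi_4)\,C_c(\xi_1\!\cdot\!\xi_3)\,C_d(\xi_1\!\cdot\!\xi_2)\,C_e(\xi_1\!\cdot\!\xi_4)\,C_f(\xi_2\!\cdot\!\xi_3),
$$
$$
Q=\Gamma(2\tau)\,\Gamma(\tau+1)^3\,\tau^{-6}\,T.\tag{2.2}
$$
We set $T=Q=0$ if a label is negative. The zonal spherical function is $C_l/C_l(1)$, and $\dim H_l=\tau^{-1}(l+\tau)C_l(1)$. Hence the coefficient defined by the group integral (3.5) of [5] is
$$
c^{(\alpha,n)}_{a,b,e;d,c,f}=\frac{Q}{\Gamma(2\tau)\Gamma(\tau+1)^3}\prod_{l=a,\dots,f}(l+\tau).\tag{2.3}
$$

Following [5], we use the parameters
$$
\alpha_1=\tfrac12(c+d+e),\quad \alpha_2=\tfrac12(b+d+f),\quad \alpha_3=\tfrac12(a+c+f),\quad \alpha_4=\tfrac12(a+b+e),
$$
$$
\beta_1=\tfrac12(a+b+c+d),\quad \beta_2=\tfrac12(a+d+e+f),\quad \beta_3=\tfrac12(b+c+e+f),
$$
and the Bargmann–Shelepin array $r_{ik}=\beta_i-\alpha_k$:
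$$
(2r_{ik})=\begin{pmatrix}
a+b-e&a+c-f&b+d-f&c+d-e\\
a-c+f&a-b+e&d+e-c&d+f-b\\
b-d+f&c-d+e&b+e-a&c+f-a
\end{pmatrix}.\tag{2.4}
$$
The labels are called *admissible* if all $r_{ik}$ are non-negative integers. Otherwise $Q=0$, since the integral of a product of three harmonics vanishes when the degrees have odd sum or one of them exceeds the sum of the other two. For admissible labels the 6j-symbol, in the normalization (3.4b) of [5], is
$$
\begin{Bmatrix}a&b&e\\ d&c&f\end{Bmatrix}_{SO(n)}
=\Gamma(2\tau)\Gamma(\tau+1)\,Q\,\Big[\prod_{i,k}g(r_{ik})\prod_k h(\alpha_k)\Big]^{-1/2}.\tag{2.5}
$$

Permuting the points $\xi_k$ leaves $Q$ unchanged. These 24 tetrahedral symmetries permute the columns of (2.4) in all possible ways, with induced permutations of the rows. Every permutation of the rows occurs, and the action on the twelve entries is transitive.

The only summation theorem needed is the Pfaff–Saalschütz formula (theorem 2.2.6 of [10]). For an integer $m\ge0$ and $z+z'=x+x'-m+1$, it reads
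$$
\sum_{k=0}^m\frac{(-1)^k(x)_k(x')_k}{k!\,(m-k)!\,\Gamma(z+k)\Gamma(z'+k)}
=\frac{(z-x)_m(z'-x)_m}{m!\,\Gamma(z+m)\Gamma(z'+m)}.\tag{2.6}
$$

## 3. Four-term recurrence relation for 6j-symbols of SO(n)

To a step $l\to l'=l\pm1$ we attach the *exponent*
$$
\bar l=l\quad\text{if } l'=l-1,\qquad\qquad \bar l=l^*\quad\text{if } l'=l+1 .
$$
In both cases $\lambda(\bar l)=\lambda(l)$ and $\lambda(\bar l-1)=\lambda(l')$. The reverse step $l'\to l$ has exponent $\bar l^{\,*}+1$.

Let $x_i$ be the coordinate functions on the sphere, $\nabla$ the spherical gradient, and $u\in H_l$. The extension of $u$ that is homogeneous of degree $\bar l$ is harmonic away from the origin. Its $i$th derivative is harmonic of degree $\bar l-1$ and restricts to $\nabla_iu+\bar l\,x_iu$. This restriction therefore lies in $H_{l'}$ (it is zero if $l'=-1$). It follows that
$$
P_{l'}(x_iu)=\frac{\nabla_iu+\bar l\,x_iu}{2(\bar l+\tau)},\tag{3.1}
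$$
because the two right-hand sides, for $l'=l\pm1$, add up to $x_iu$.

Now take a second step $m\to m'$, and let $v\in H_m$ and $\eta\in H_k$. Applying Green's formula to $\int\eta\,\Delta(uv)$ gives
$$
2\int\eta\,\nabla u\cdot\nabla v=[\lambda(l)+\lambda(m)-\lambda(k)]\int\eta\,uv .
$$
We also have $\sum_i x_i\nabla_i=0$, $\sum_i x_i^2=1$ and $\lambda(\bar l)+\lambda(\bar m)+2\bar l\bar m=\lambda(\bar l+\bar m)$. Regarding functions as multiplication operators, we obtain from (3.1)
$$
\sum_i P_l\,x_i\,P_{l'}\,\eta\,P_{m'}\,x_i\,P_m=\frac{\phi_k(\bar l+\bar m)}{2(\bar l+\tau)(\bar m+\tau)}\;P_l\,\eta\,P_m .\tag{3.2}
$$

Keep $a,c,f$ fixed and display only the labels $b,d,e$. By rotation invariance we may fix $\xi_3$ in (2.2). With $\eta_k(x)=C_k(\xi_3\cdot x)\in H_k$, the kernel formula for $P_l$ gives
$$
\operatorname{tr}(P_d\,\eta_f\,P_b\,\eta_a\,P_e\,\eta_c)=\tau^{-3}(b+\tau)(d+\tau)(e+\tau)\,T(b,d,e).\tag{3.3}
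$$
For a step $b\to b'$, with $b,b',d,e\ge0$, we evaluate
$$
\Sigma=\sum_i\operatorname{tr}(x_i\,P_d\,\eta_f\,P_{b'}\,x_i\,P_b\,\eta_a\,P_e\,\eta_c)
$$
in two ways.

First write $x_iP_d=(P_{d+1}+P_{d-1})x_iP_d$ and apply (3.2) to the steps $d\pm1\to d$ and $b\to b'$. By (3.3),
$$
\Sigma=\frac{(b+\tau)(e+\tau)}{2\tau^3(\bar b+\tau)}\Big[\phi_f(\bar b+d+1)\,T(b,d+1,e)-\phi_f(\bar b+d^*+1)\,T(b,d-1,e)\Big].
$$
Alternatively, move the first $x_i$ to the end of the trace and commute it with $\eta_c$. Write $P_ex_i=P_ex_i(P_{e+1}+P_{e-1})$ and apply (3.2) to the steps $b'\to b$ and $e\pm1\to e$. This gives
$$
\Sigma=\frac{(b'+\tau)(d+\tau)}{2\tau^3(\bar b^*+1+\tau)}\Big[\phi_a(\bar b^*+e+2)\,T(b',d,e+1)-\phi_a(\bar b^*+e^*+2)\,T(b',d,e-1)\Big].
$$
The ratios $(b+\tau)/(\bar b+\tau)$ and $(b'+\tau)/(\bar b^*+1+\tau)$ are opposite signs. Using $\phi_a(m)=\phi_a(m^*)$, we arrive at the recurrence relation
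$$
\begin{aligned}
&\frac{\phi_f(\bar b+d+1)\,Q(b,d+1,e)-\phi_f(\bar b+d^*+1)\,Q(b,d-1,e)}{d+\tau}\\
&\qquad=\frac{\phi_a(\bar b-e^*-2)\,Q(b',d,e-1)-\phi_a(\bar b-e-2)\,Q(b',d,e+1)}{e+\tau},
\end{aligned}\tag{3.4}
$$
where $(b',\bar b)=(b-1,b)$ or $(b+1,b^*)$.

## 4. Stretched 6j-symbols of SO(n)

We show that, for admissible labels with $r_{ik}=0$,
$$
Q=S_{ik}:=\Gamma(\alpha_k+2\tau)\,
\frac{\prod_{j\ne i}\prod_{l\ne k}\Gamma(r_{jl}+\tau)}
{\prod_{j\ne i}r_{jk}!\;\prod_{l\ne k}r_{il}!\,\Gamma(\alpha_l+\tau+1)}.\tag{4.1}
$$
This is the known stretched value, (4.1) of [5] (cf. [2]); here it follows from (3.4).

By tetrahedral symmetry we may assume $r_{14}=0$. Then $e=c+d=\alpha_1$, $r_{23}=d$ and $r_{jl}=r_{j4}+r_{1l}$. Use (3.4) with $d-1$ in place of $d$. Two of its terms violate the triangle condition on $c,d,e$ and vanish. The two choices of $b'$ then give
$$
Q(b,d,e)=\frac{(r_{23}+\tau-1)(r_{33}+\tau-1)(\alpha_4+2\tau-1)}{r_{13}\,(\alpha_1+\tau)(\alpha_2+\tau)}\,Q(b-1,d-1,e-1)\quad\text{if } r_{13}\ge1,\tag{4.2a}
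$$
$$
Q(b,d,e)=\frac{(r_{23}+\tau-1)(r_{22}+\tau-1)(r_{11}+1)}{r_{24}\,(\alpha_1+\tau)(r_{31}+\tau)}\,Q(b+1,d-1,e-1)\quad\text{if } r_{24}\ge1.\tag{4.2b}
$$
The first move lowers $r_{13},r_{23},r_{33},\alpha_1,\alpha_2,\alpha_4$ by one. The second lowers $r_{22},r_{23},r_{24},\alpha_1$ and raises $r_{11},r_{31}$ by one. Both moves preserve admissibility and the condition $r_{14}=0$. By inspection of (4.1), $S_{14}$ satisfies the same two relations.

Since $d=r_{13}+r_{24}$, one of the moves is available as long as $d>0$. We may thus reduce $d$ to zero without changing $Q/S_{14}$. The tetrahedral symmetry $a\leftrightarrow b$, $c\leftrightarrow d$ fixes $r_{14}$, so $c$ may be reduced to zero as well.

Then $c=d=e=0$ and $a=b=f$. The reproducing property of the kernels gives $T=\tau^2(f+\tau)^{-2}C_f(1)$, whence
$$
Q=\frac{\Gamma(\tau)^3\,\Gamma(f+2\tau)}{\tau\,(f+\tau)^2\,f!}=S_{14}.
$$
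This proves (4.1).

## 5. Double sum expressions and Regge symmetry

Put
$$
\delta=\tfrac12(b+c-e-f),\qquad \epsilon=\tfrac12(b-c-e+f),\qquad \gamma(b,e)=g(r_{22})\,g(r_{33}),
$$
$$
U(s)=\frac{(r_{12}+s)!\,\Gamma(r_{13}+\tau+s)\,\Gamma(f+\tau-s)}{s!\,(r_{21}-s)!\,(r_{24}-s)!\,(\delta+s)!\,\Gamma(\delta+e+\tau+1+s)},
$$
and consider the three sums
$$
\begin{aligned}
Q_1={}&\gamma\,g(r_{12})h(\alpha_3)\sum_{s,t}(-1)^{\delta+s+t}\frac{U(s)}{g(s+t)}\\
&\times\frac{\Gamma(r_{21}+\tau+t)\,\Gamma(r_{24}+\tau+t)\,\Gamma(\delta+e+\tau-t)}{t!\,(r_{13}-t)!\,(t-\delta)!\,\Gamma(r_{12}+\tau-t)\,\Gamma(f+\tau+1+t)},
\end{aligned}\tag{5.1a}
$$
$$
\begin{aligned}
Q_2={}&\gamma\,g(r_{12})h(\alpha_3)\sum_{s,t}(-1)^{r_{21}-r_{31}+s+t}\frac{U(s)}{g(f-s-t)}\\
&\times\frac{\Gamma(f+\tau-t)\,\Gamma(\delta+f+\tau-t)\,\Gamma(\beta_3+2\tau-t)}{t!\,(r_{31}-t)!\,(r_{34}-t)!\,\Gamma(\alpha_2+\tau+1-t)\,\Gamma(\alpha_3+2\tau-t)},
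\end{aligned}\tag{5.1b}
$$
$$
\begin{aligned}
Q_3={}&\gamma\,g(r_{21})g(r_{34})\sum_{s,t}\frac{(-1)^{\epsilon+s+t}}{g(s+t)}\,
\frac{(r_{21}+s)!\,\Gamma(r_{31}+\tau+s)\,\Gamma(\alpha_2+2\tau+s)}{s!\,(r_{12}-s)!\,(\epsilon+s)!\,\Gamma(\epsilon+e+\tau+1+s)\,\Gamma(f+\tau+1+s)}\\
&\times\frac{\Gamma(f+\tau-t)\,\Gamma(r_{12}+\tau+t)\,\Gamma(\epsilon+e+\tau-t)}{t!\,(r_{31}-t)!\,(t-\epsilon)!\,\Gamma(r_{21}+\tau-t)\,\Gamma(\alpha_2+\tau+1-t)}.
\end{aligned}\tag{5.1c}
$$
Each sum runs over the integers $s,t$ for which the factorials in the denominators have non-negative arguments. The main result is that
$$
Q=Q_1=Q_2=Q_3\qquad\text{for all admissible labels and all } n\ge3.\tag{5.2}
$$
In view of (2.3), these are exactly formulas (3.6a)–(3.6c) of [5]. The summation variables there are $(z_1,z_2)=(s,t)$ in the first two formulas and $(z_1,z_2)=(r_{12}-s,\,r_{31}-t)$ in the third.

Throughout the proof, $a,c,f$ are fixed, with $r_{12},r_{21},r_{34}$ non-negative integers.

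### 5.1. The common summand

Introduce
$$
p_1=\tfrac12(b+d-\tilde f),\quad p_2=\tfrac12(b+d^*-\tilde f),\quad
q_1=\tfrac12(b-e+\tilde c-\tilde f),\quad q_2=\tfrac12(b-e^*+\tilde c-\tilde f),
$$
and $\rho=\frac12(a-\tilde c+\tilde f)$, together with a variable $y$, according to the following table.

| sum | $(\tilde c,\tilde f)$ | $y$ | $p_1$ | $p_2$ | $q_1$ | $q_2$ | $\rho$ |
|---|---|---|---|---|---|---|---|
| $Q_1$ | $(c,f)$ | $t$ | $r_{13}$ | $-r_{24}-\tau$ | $\delta$ | $\delta+e+\tau$ | $r_{21}$ |
| $Q_2$ | $(c,f)$ | $t-f-\tau$ | $r_{13}$ | $-r_{24}-\tau$ | $\delta$ | $\delta+e+\tau$ | $r_{21}$ |
| $Q_3$ | $(c^*,f^*)$ | $t$ | $\alpha_2+\tau$ | $r_{31}$ | $\epsilon$ | $\epsilon+e+\tau$ | $r_{12}$ |

Up to factors independent of $b,d,e,t$, each of the three summands is obtained from
$$
\prod_{j=1}^2\frac{\Gamma(p_j+\tau+s)\,\Gamma(q_j-y)}{\Gamma(p_j+1-y)\,\Gamma(q_j+1+s)}\;\cdot\;
\frac{\Gamma(y+\rho+\tau)\,\Gamma(y+\rho+1-a-\tau)\,\Gamma(y+s+1)}{\Gamma(y+1)\,\Gamma(y+\tilde f+\tau+1)\,\Gamma(y+s+\tau)}\tag{5.3}
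$$
by replacing some factors $\Gamma(z)$ with $(-1)^z/\Gamma(1-z)$. The arguments $z$ concerned are:

- for $Q_1$: $p_2+\tau+s$, $\;p_2+1-y$, $\;q_1-y$ and $y+\rho+1-a-\tau$;
- for $Q_2$: $p_2+\tau+s$, and all arguments in the last fraction except $y+\tilde f+\tau+1$;
- for $Q_3$: $q_1-y$, $\;y+\rho+1-a-\tau$ and $y+\tilde f+\tau+1$.

Regard the summand $w$ as a meromorphic function of independent variables $p_1,p_2,q_1,q_2,t$, with $(-1)^z=e^{i\pi z}$. The replacements do not affect ratios under unit shifts. So in all three cases
$$
\frac{w|_{p_j\to p_j+1}}{w}=\pi_j:=\frac{p_j+\tau+s}{p_j+1-y},\qquad
\frac{w|_{q_j\to q_j-1}}{w}=\chi_j:=\frac{q_j+s}{q_j-1-y},\tag{5.4a}
$$
$$
\frac{w(t+1)}{w(t)}=\frac{(y-p_1)(y-p_2)}{(y+1-q_1)(y+1-q_2)}\,\frac{N(y)}{D(y+1)},\tag{5.4b}
$$
where
$$
D(y)=y\,(y+\tilde f+\tau)(y+s+\tau-1),\qquad N(y)=(y+\rho+\tau)(y+\rho+1-a-\tau)(y+s+1).
$$

### 5.2. The recurrence relation for the double sums

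The sums (5.1) make sense for non-integer $n$, and in this subsection $\tau>0$ is irrational. We show that each $Q_\nu$ satisfies (3.4) with $b'=b-1$, whenever the arrays of the four triples occurring there are integral.

Take $w$ with $p_1,p_2$ evaluated at $(b-1,d)$ and $q_1,q_2$ evaluated at $(b,e)$. By (5.4a), the summands at the four triples
$$
(b,d+1,e),\qquad (b,d-1,e),\qquad (b-1,d,e-1),\qquad (b-1,d,e+1)
$$
are $\pi_1w$, $\pi_2w$, $\chi_2w$ and $\chi_1w$, respectively. The only prefactor that varies is $\gamma$. From $(r+1)g(r+1)=(r+\tau)g(r)$ we get
$$
\phi_a(b-e^*-2)\,\gamma(b-1,e-1)=\psi_2\,\gamma(b,e),\qquad
\phi_a(b-e-2)\,\gamma(b-1,e+1)=\psi_1\,\gamma(b,e),
$$
where $\psi_j=(q_j+\rho+\tau-1)(q_j+\rho-a-\tau)$. Here we used $q_1+\rho=\frac12(a+b-e)$ and $q_2+\rho=\frac12(a+b+e)+\tau$.

Now expand in partial fractions with respect to $y$:
$$
\frac{D(y)}{(y-1-p_1)(y-1-p_2)}=y+s+b+\tau-\frac{\phi_f(b+d+1)\,\pi_1-\phi_f(b+d^*+1)\,\pi_2}{d+\tau},\tag{5.5a}
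$$
$$
\frac{N(y)}{(y+1-q_1)(y+1-q_2)}=y+s+b+\tau-\frac{\psi_2\chi_2-\psi_1\chi_1}{e+\tau}.\tag{5.5b}
$$
The polynomial parts follow from $p_1+p_2=b-1-\tau-\tilde f$ and $q_1+q_2=b+\tau+\tilde c-\tilde f$. The residues follow from $p_1-p_2=d+\tau$, $\;q_2-q_1=e+\tau$, and the identity $y(y+\tilde f+\tau)=\phi_f(2y+\tilde f)$.

Let $G(t)$ be $w(t)$ times the left-hand side of (5.5a). By (5.4b), $G(t+1)$ is $w(t)$ times the left-hand side of (5.5b). The two polynomial parts coincide, so
$$
\left[\frac{\phi_f(b+d+1)\,\pi_1-\phi_f(b+d^*+1)\,\pi_2}{d+\tau}-\frac{\psi_2\chi_2-\psi_1\chi_1}{e+\tau}\right]w=G(t+1)-G(t).\tag{5.6}
$$
Up to the common prefactor, the left-hand side is the $(s,t)$ term of the difference between the two sides of (3.4).

It remains to specialize this identity of meromorphic functions and sum it. We sum over $0\le s\le\rho$ and $t\ge0$, with $t\le r_{34}$ in the case of $Q_2$. These ranges do not depend on $b,d,e$, and the terms added to (5.1) are zero.

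No poles are met. Gamma functions whose arguments involve $\tau$ are finite. The factorials $(r_{12}+s)!$, $(r_{21}+s)!$, $(s+t)!$ and $(f-s-t)!$ in the numerators are finite on the relevant ranges, since $f=r_{21}+r_{34}$. Of the two linear denominators in $G$, one is irrational and the other is absorbed into $(r_{13}-t)!$ or $(r_{31}-t)!$.

The boundary terms vanish. We have $G(0)=0$, because $D(y)$ contains the factor $t$. For $Q_1$ and $Q_3$, $G(t)=0$ for large $t$. For $Q_2$, the factor $y+s+\tau-1$ of $D(y)$ turns $(f-s-t)!$ into $-(f-s-t+1)!$. This is finite at $t=r_{34}+1$, where $1/(r_{34}-t)!=0$, so $G(r_{34}+1)=0$.

Thus the sum over $t$ telescopes to zero for every $s$, and each $Q_\nu$ satisfies (3.4).

### 5.3. The induction

For irrational $\tau$, all three sums vanish if $r_{33}<0$, because then $\gamma=0$. They also vanish if $r_{11}<0$, because $r_{11}=\delta+r_{21}=\epsilon+r_{12}$ and the range of $s$ is empty. Likewise $Q_1$ has an empty range if one of $r_{24}$, $\;r_{14}=\delta+r_{24}$, $\;r_{23}=r_{13}-\delta$ is negative. We delete such vanishing terms from the recurrence relation.

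The sums that remain below are continuous for $\tau>0$, since the gamma functions in their numerators have positive arguments. The relation therefore persists at $\tau=n/2-1$.

*The sum $Q_1$.* We use induction on $r_{13}$ over admissible labels. For $r_{13}=0$, the appendix gives $Q_1=S_{13}$, which equals $Q$ by (4.1).

For $r_{13}\ge1$, use (3.4) with $b'=b-1$ and with $d-1$ in place of $d$. The coefficient of $Q(b,d,e)$ contains $\phi_f(b+d)=r_{13}(\alpha_2+\tau)$ and is non-zero. The other three triples are $(b,d-2,e)$ and $(b-1,d-1,e\pm1)$. In each of them $r_{13}$ is lowered by one, and the only other entries that can decrease are $r_{11},r_{14},r_{23},r_{24},r_{33}$. Each triple is thus either admissible and covered by the induction hypothesis, or contributes zero for both $Q$ and $Q_1$. Hence $Q=Q_1$.

*The sums $Q_2$ and $Q_3$.* We use induction on $r_{31}$ over the larger set of labels in which $r_{32}$ may be any integer, all other entries being non-negative integers. For $r_{31}=0$, the appendix shows that both sums equal $S_{31}$ if $r_{32}\ge0$ and vanish if $r_{32}<0$. The same holds for $Q$.

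For $r_{31}\ge1$, use (3.4) with $b'=b-1$ and with $d+1$ in place of $d$. The coefficient of $Q(b,d,e)$ contains $\phi_f(b+d^*)=-r_{31}(r_{24}+\tau)$ and is non-zero. The other three triples are $(b,d+2,e)$ and $(b-1,d+1,e\pm1)$. In each of them $r_{31}$ is lowered by one, and the only other entries that can decrease are $r_{11},r_{32},r_{33}$. Each triple again is either covered by the induction hypothesis or contributes zero. Hence $Q=Q_2=Q_3$, and (5.2) is proved.

### 5.4. Regge symmetry

As in [5], the symmetry can now be read off. The transposition $\alpha_1\leftrightarrow\alpha_4$, with the other $\alpha_k$ and all $\beta_i$ fixed, exchanges $r_{21}$ and $r_{24}$. These two entries occur symmetrically in (5.1a). It fixes all the other parameters of that formula, namely
$$
r_{12},\quad r_{13},\quad r_{22},\quad r_{33},\quad \alpha_3,\quad \delta=\beta_1-\beta_2,\quad e=r_{22}+r_{33},\quad f=\alpha_3-r_{12}.
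$$
So it leaves $Q$ unchanged.

Its conjugates under the tetrahedral group generate all permutations of the columns of (2.4) with the rows fixed. Combining these with the tetrahedral symmetries gives all permutations of the rows as well. Hence $Q$ and the 6j-symbol (2.5) are invariant under all $4!\,3!=144$ permutations of columns and rows. In particular,
$$
\begin{Bmatrix}a&b&e\\ d&c&f\end{Bmatrix}_{SO(n)}=\begin{Bmatrix}\beta_1-a&\beta_1-b&e\\ \beta_1-d&\beta_1-c&f\end{Bmatrix}_{SO(n)}.\tag{5.7}
$$

## 6. Concluding remarks

The double sum expressions of [5] and the Regge symmetry have been obtained from the single relation (3.4). For the integral, this relation expresses that two multiplication operators commute. For the series, it expresses that the two rational functions in (5.5) have the same polynomial part.

The argument does not depend on the parity of $n$ and needs only $\tau>0$. In particular, it confirms the formulas for $c^{(\alpha,3)}$ anticipated in [5]. The supplementary triple sum and the formal continuation to Sp(2n) given in that paper have not been considered here.

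As a check on the normalization, let all six labels equal 2. Then (5.1a) has four terms, and (2.3) gives
$$
c^{(\alpha,n)}=\frac{(n-2)(n-1)(n+2)^3(n^2+4n-24)}{(n+4)^3},
$$
in agreement with table 1 of [3].

## Appendix. Initial values of the double sums

In each case only $t=0$ can occur, and the factor $1/g$ cancels against part of the summand. We may take $\tau$ irrational and then pass to the limit. Write $\Gamma_k=\Gamma(\alpha_k+\tau+1)$.

**The sum $Q_1$ at $r_{13}=0$.** Here $f=\alpha_2$, $\delta=-r_{23}$ and $r_{31}=b$. With $k=\delta+s$,
$$
Q_1=\gamma\,g(r_{12})h(\alpha_3)\,\frac{\Gamma(r_{21}+\tau)\Gamma(r_{24}+\tau)\Gamma(r_{32}+\tau)}{r_{23}!\,\Gamma(r_{12}+\tau)\,\Gamma_2}\;\Sigma_1,
$$
where
$$
\Sigma_1=\sum_k\frac{(-1)^k(r_{22}+k)!\,\Gamma(r_{31}+r_{14}+\tau-k)}{k!\,(r_{11}-k)!\,(r_{14}-k)!\,\Gamma(e+\tau+1+k)}
=\frac{r_{22}!\,\Gamma(r_{31}+\tau)\Gamma(r_{34}+\tau)\,\Gamma_3}{r_{11}!\,r_{14}!\,\Gamma(r_{33}+\tau)\,\Gamma_1\Gamma_4}.
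$$
This is (2.6) with
$$
(m;x,x';z,z')=(r_{11};\,-r_{14},\,r_{22}+1;\;e+\tau+1,\;1-r_{31}-r_{14}-\tau).
$$
The product equals $S_{13}$.

**The sum $Q_2$ at $r_{31}=0$.** Here $r_{24}=f$, $\beta_3=\alpha_1$ and $\delta+f=r_{14}$, so
$$
Q_2=\gamma\,g(r_{12})h(\alpha_3)\,\frac{\Gamma(r_{14}+\tau)\Gamma(r_{24}+\tau)\Gamma(\alpha_1+2\tau)}{r_{34}!\,\Gamma(\alpha_3+2\tau)\,\Gamma_2}\;\Sigma_2,
$$
where
$$
\Sigma_2=\sum_s\frac{(-1)^{r_{21}-s}(r_{12}+s)!\,\Gamma(r_{13}+\tau+s)}{s!\,(r_{21}-s)!\,(\delta+s)!\,\Gamma(\delta+e+\tau+1+s)}
=\frac{r_{12}!\,(r_{32}+1)_{r_{21}}\,\Gamma(r_{13}+\tau)\Gamma(r_{23}+\tau)}{r_{11}!\,r_{21}!\,\Gamma(r_{33}+\tau)\,\Gamma_4}.
$$
This is (2.6) with
$$
(m;x,x';z,z')=(r_{21};\,r_{13}+\tau,\,r_{12}+1;\;\delta+e+\tau+1,\;\delta+1).
$$
Since $r_{32}+r_{21}=r_{22}\ge0$, we have $(r_{32}+1)_{r_{21}}=r_{22}!/r_{32}!$. The product therefore equals $S_{31}$ for $r_{32}\ge0$ and vanishes for $r_{32}<0$.

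**The sum $Q_3$ at $r_{31}=0$.** Here $\epsilon=-r_{32}$, so the sum is empty if $r_{32}<0$. Otherwise, with $k=\epsilon+s$,
$$
Q_3=\gamma\,g(r_{21})g(r_{34})\,\frac{\Gamma(r_{12}+\tau)\Gamma(r_{23}+\tau)\Gamma(r_{24}+\tau)}{r_{32}!\,\Gamma(r_{21}+\tau)\,\Gamma_2}\;\Sigma_3,
$$
where
$$
\begin{aligned}
\Sigma_3&=\sum_k\frac{(-1)^k(r_{22}+k)!\,\Gamma(\alpha_1+2\tau+k)}{k!\,(r_{11}-k)!\,\Gamma(e+\tau+1+k)\,\Gamma(f+r_{32}+\tau+1+k)}\\
&=\frac{r_{22}!\,\Gamma(\alpha_1+2\tau)\Gamma(r_{13}+\tau)\Gamma(r_{14}+\tau)}{r_{11}!\,\Gamma(r_{33}+\tau)\Gamma(r_{34}+\tau)\,\Gamma_3\Gamma_4}.
\end{aligned}
$$
This is (2.6) with
$$
(m;x,x';z,z')=(r_{11};\,r_{22}+1,\,\alpha_1+2\tau;\;e+\tau+1,\;f+r_{32}+\tau+1).
$$
The product equals $S_{31}$.
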